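# The Schiffer isomorphism theorem by reflection and Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schippers, Shirazi and Staubach proved that the Schiffer operator of finitely many quasidisks in a compact Riemann surface maps a natural subspace isomorphically onto the exact Bergman space of the complement. We give a short proof from textbook facts. The only geometric step is to extend a function across a quasicircle by reflection. Extending from the complement gives surjectivity, and extending from the quasidisks gives injectivity.

## 1. Introduction

### The theorem

Let $R$ be a compact Riemann surface. A *quasicircle* in $R$ is a simple closed curve with a neighbourhood that maps conformally into $\mathbb C$, carrying the curve to the image of the unit circle under a quasiconformal map of the plane.

Let $\Omega_1,\dots,\Omega_n\subset R$ be simply connected domains with pairwise disjoint closures, bounded by quasicircles $\Gamma_1,\dots,\Gamma_n$. Put
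$$\mathcal O=\bigcup_k\Omega_k,\qquad \Sigma=R\setminus\operatorname{cl}\mathcal O,\qquad \Gamma=\bigcup_k\Gamma_k,$$
so that $\Gamma$ is the common boundary of $\mathcal O$ and $\Sigma$.

One-forms carry the conformally invariant norm given locally by
$$\|a\,dz+b\,d\bar z\|^2=\iint(|a|^2+|b|^2)\,dx\,dy.$$
For open $D\subset R$, let $A(D)$ be the Hilbert space of square-integrable holomorphic one-forms on $D$. Let $\overline{A(D)}$ be the space of their conjugates, and $A(D)_e\subset A(D)$ the subspace of exact forms.

Let $g(w;z,q)$ be Green's function of $R$. It is harmonic in $w$ apart from the singularities $-\log|w-z|$ at $z$ and $\log|w-q|$ at $q$. The *Schiffer operator* is
$$T\bar\alpha(z)=\frac1{\pi i}\iint_{\mathcal O}\partial_z\partial_w g(w;z,q)\wedge_w\overline{\alpha(w)},\qquad \alpha\in A(\mathcal O),\ z\in\Sigma .$$
Finally, put
$$V=\Big\{\bar\alpha\in\overline{A(\mathcal O)}:\ \iint_{\mathcal O}\beta\wedge\bar\alpha=0\ \text{ for all }\beta\in A(R)\Big\}.$$

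**Theorem** ([SSS, Theorem 1.1]). *The restriction of $T$ to $V$ is a bounded isomorphism onto $A(\Sigma)_e$.*

### Previous results

Napalkov and Yulmukhametov [NY] proved the theorem, with a converse, for one curve in the sphere. Schippers and Staubach [SS2] treated one quasicircle separating a compact surface. The statement above is due to Schippers, Shirazi and Staubach [SSS], who applied it to jump and approximation problems. More general configurations were later studied in [SS3].

The proof in [SSS] builds on [SS1, SS2] and uses:

1. conformally non-tangential boundary values, defined off sets of capacity zero;
2. bounded "transmission" and "bounce" operators that match these boundary values;
3. a Cauchy integral defined as a limit over level curves, and the equality of the limits from the two sides;
4. a density theorem for holomorphic functions on collars, subject to integral constraints;
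5. Royden's decomposition theorem and a jump formula derived from it.

All the proofs on general surfaces that I know rest on this transmission theory. I could not search the literature, so this account and the references rely on [SSS] and on memory.

### What is new

The contribution is a proof of the full theorem that neither cites nor reproves any of items 1–5. Two observations replace them.

* **Surjectivity needs no boundary value problem.** The operator $T$ and the conditions defining $V$ only test a form against holomorphic forms. We may therefore take *any* Sobolev extension $F$ of a holomorphic function on $\Sigma$ and project $\bar\partial F$ onto $\overline{A(\mathcal O)}$.
* **Injectivity needs no boundary uniqueness theorem.** It follows from the same extension lemma, used on the other side of $\Gamma$, and one application of Stokes' theorem on $R$.

The tools are classical. Quasiconformal reflection goes back to Ahlfors [A], and its use for extending functions of finite energy appears in [GLV]. We prove the extension lemma we need. Bers [B] combined reflection with the Cauchy–Pompeiu formula in the plane. Our norm estimate is the usual proof that the Beurling transform is an $L^2$ isometry.

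## 2. Textbook facts

We use basic Sobolev theory: smooth approximation, Poincaré's inequality, Weyl's lemma, and the characterization of $W^{1,2}$ by absolute continuity on almost all coordinate lines [Z, Theorem 2.1.4]. We also use the four standard facts below, none of which concerns quasicircles.

**(A) Stokes' theorem.** If $u,v\in W^{1,2}(R)$, then
$$\iint_R dv\wedge du=0.$$
This follows from the smooth case by approximation. Taking $v=\bar u$ gives $\|\partial u\|_R=\|\bar\partial u\|_R$.

**(B) The $\bar\partial$-equation.** A square-integrable $(0,1)$-form $\mu$ on $R$ equals $\bar\partial u$ for some $u\in W^{1,2}(R)$ if and only if $\iint_R\beta\wedge\mu=0$ for all $\beta\in A(R)$.

Indeed, the range of $\bar\partial$ is closed by (A) and Poincaré's inequality, and its orthogonal complement is $\overline{A(R)}$ by Weyl's lemma.

**(C) The Cauchy kernel** (see [R]). The form $\omega_{z,q}=\partial_w g(\,\cdot\,;z,q)$ is meromorphic on $R$. Its only poles are simple, with residues $-\frac12$ at $z$ and $\frac12$ at $q$. Away from the poles it is smooth in $(w,z)$.

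Since $\omega_{z,q}-\omega_{z,q'}=\omega_{q',q}$, the kernel of $T$ does not depend on $q$. To compute $T$ near a point of $\Sigma$, we take $q$ to be another point of $\Sigma$. Then $\omega_{z,q}$ is holomorphic near the compact set $\operatorname{cl}\mathcal O$. So the integral defining $T$ makes sense for every square-integrable $(0,1)$-form $\mu$ on $\mathcal O$, and
$$T\mu=\partial_z\Big(\frac1{\pi i}\iint_{\mathcal O}\omega_{z,q}\wedge\mu\Big).\tag{1}$$

**(D) Quasiconformal change of variables** (see [AIM, Chapter 3]). Let $\psi:U\to U'$ be a $K$-quasiconformal homeomorphism of plane domains. Then $\psi^{-1}$ is $K$-quasiconformal, and both maps preserve sets of zero area. If $v\in W^{1,2}_{\rm loc}(U')$, then
$$v\circ\psi\in W^{1,2}_{\rm loc}(U),\qquad \|d(v\circ\psi)\|_U^2\le K\|dv\|_{U'}^2 .$$

For smooth $v$, the last assertion follows from the chain rule, the inequality $|D\psi|^2\le KJ_\psi$ and a change of variables. For general $v$, approximate locally by smooth functions, in $W^{1,2}$ and almost everywhere, and apply Poincaré's inequality on discs in $U$.

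## 3. Two lemmas

**Lemma 1 (reflection).** *The set $\Gamma$ has zero area. If $D$ is either $\mathcal O$ or $\Sigma$, then every smooth function $f$ on $D$ with $\|df\|_D<\infty$ extends to a function $F\in W^{1,2}(R)$.*

*Proof.* By the definition of a quasicircle, there is a quasiconformal homeomorphism $\psi_k$ from a thin annulus
$$\mathbb A=\{e^{t+i\theta}:|t|<a\}$$
onto a neighbourhood $N_k$ of $\Gamma_k$, taking the circle $t=0$ to $\Gamma_k$. Each $N_k$ lies in a single conformal chart, so (D) applies. In particular, $\Gamma$ has zero area.

Take $a$ so small that the $N_k$ are disjoint. One half of $\mathbb A$ is mapped into $\mathcal O$ and the other into $\Sigma$. Precomposing with $\zeta\mapsto1/\zeta$ if necessary, assume that $N_k\cap D$ corresponds to $t>0$.

On this half, $v=f\circ\psi_k$ is continuous and, by (D), has square-integrable weak derivatives. Hence for almost every $\theta$ the function $v(\cdot,\theta)$ is absolutely continuous up to $t=0$. Moreover $v\in L^2$, because
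$$|v(t,\theta)|\le|v(a/2,\theta)|+\int_0^a|v_t(s,\theta)|\,ds .$$
The even extension $\tilde v(t,\theta)=v(|t|,\theta)$ is therefore absolutely continuous on almost every coordinate line, and it and its partial derivatives are square-integrable. So $\tilde v\in W^{1,2}(\mathbb A)$.

Put $\tilde f=\tilde v\circ\psi_k^{-1}$ on each $N_k$, and let $N=\bigcup_kN_k$. Then $\tilde f\in W^{1,2}_{\rm loc}(N)$ by (D), and $\tilde f=f$ on $N\cap D$.

Choose $\chi\in C_c^\infty(N)$ equal to $1$ near $\Gamma$. Define $F=f$ on $D$ and $F=\chi\tilde f$ on $R\setminus D$, where $\chi\tilde f$ is zero outside $N$. Clearly $F$ is locally in $W^{1,2}$ off $\Gamma$, and near $\Gamma$ it equals $\tilde f$. Since $R$ is compact, $F\in W^{1,2}(R)$. ∎

**Lemma 2 (Cauchy–Pompeiu).** *If $u\in W^{1,2}(R)$ is holomorphic on $\Sigma$, then*
$$T(\bar\partial u|_{\mathcal O})=-du|_\Sigma .$$

*Proof.* Remove from $R$ two small closed discs in $\Sigma$, centred at $z$ and $q$. On the remaining surface, $d(u\,\omega_{z,q})=-\omega_{z,q}\wedge\bar\partial u$. This form vanishes on $\Sigma$, hence almost everywhere outside $\mathcal O$.

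Stokes' theorem applies, since $u$ is a $W^{1,2}$ limit of smooth functions that agree with $u$ near the two discs. Together with the residue theorem it gives
$$\iint_{\mathcal O}\omega_{z,q}\wedge\bar\partial u
=2\pi i\,(\operatorname{Res}_z+\operatorname{Res}_q)(u\,\omega_{z,q})
=\pi i\,\big(u(q)-u(z)\big).$$
Now apply (1). ∎

## 4. Proof of the theorem

**Step 1: $T$ maps $V$ boundedly into $A(\Sigma)_e$.** Let $\bar\alpha\in V$, and extend it by zero to $R$. By (B) there is $u\in W^{1,2}(R)$ with $\bar\partial u=\bar\alpha$. By Weyl's lemma $u$ is holomorphic on $\Sigma$, so Lemma 2 gives
$$T\bar\alpha=-du|_\Sigma .$$
Thus $T\bar\alpha$ is holomorphic and exact. By (A),
$$\|T\bar\alpha\|_\Sigma\le\|\partial u\|_R=\|\bar\partial u\|_R=\|\bar\alpha\|_{\mathcal O}.$$

**Step 2: injectivity.** Suppose in addition that $T\bar\alpha=0$. Then $du=0$ on $\Sigma$, hence almost everywhere outside $\mathcal O$. Each $\Omega_k$ is simply connected, so $\alpha=dh$ for a holomorphic function $h$ on $\mathcal O$. By Lemma 1, $h$ extends to some $H\in W^{1,2}(R)$. Then (A) gives
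$$0=\iint_R dH\wedge du=\iint_{\mathcal O}\alpha\wedge(\partial u+\bar\alpha)=\iint_{\mathcal O}\alpha\wedge\bar\alpha=-2i\,\|\alpha\|^2_{\mathcal O}.$$
Hence $\alpha=0$.

**Step 3: surjectivity.** Let $df\in A(\Sigma)_e$. By Lemma 1, the holomorphic function $f$ extends to some $F\in W^{1,2}(R)$. Let $\bar\alpha$ be the orthogonal projection of $-\bar\partial F|_{\mathcal O}$ onto $\overline{A(\mathcal O)}$. The inner product of $(0,1)$-forms is $(\mu,\bar\gamma)=\frac i2\iint\gamma\wedge\mu$, so this means that
$$\iint_{\mathcal O}\gamma\wedge\bar\alpha=-\iint_{\mathcal O}\gamma\wedge\bar\partial F\qquad\text{for all }\gamma\in A(\mathcal O).\tag{2}$$

First take $\gamma=\beta|_{\mathcal O}$ with $\beta\in A(R)$. Since $\bar\partial F=0$ almost everywhere outside $\mathcal O$, the right side of (2) is $-\iint_R\beta\wedge\bar\partial F$. This vanishes by (B), so $\bar\alpha\in V$.

Next take $\gamma=\omega_{z,q}|_{\mathcal O}$. By (1), (2) and Lemma 2,
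$$T\bar\alpha=-T(\bar\partial F|_{\mathcal O})=df .$$

Thus $T:V\to A(\Sigma)_e$ is a bounded bijection. Both spaces are complete: $V$ is an orthogonal complement, and $A(\Sigma)_e$ is closed because periods are continuous on $A(\Sigma)$. The inverse is bounded by the open mapping theorem. ∎

The proof also shows that $\|T|_V\|\le1$, and it identifies the inverse: $T^{-1}(df)$ is the projection of $-\bar\partial F|_{\mathcal O}$ onto $\overline{A(\mathcal O)}$, for any extension $F\in W^{1,2}(R)$ of $f$.

## References

Only [AIM], [R] and [Z] are used in the proof, and only for the standard facts stated in Section 2.

* **[A]** L. V. Ahlfors, Quasiconformal reflections, *Acta Math.* 109 (1963).
* **[AIM]** K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.
* **[B]** L. Bers, A non-standard integral equation with applications to quasiconformal mappings, *Acta Math.* 116 (1966).
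* **[GLV]** V. M. Gol'dshtein, T. G. Latfullin and S. K. Vodop'yanov, Criteria for extension of functions of the class $L^1_2$ from unbounded plane domains, *Siberian Math. J.* 20 (1979).
* **[NY]** V. V. Napalkov, Jr. and R. S. Yulmukhametov, On the Hilbert transform in the Bergman space, *Math. Notes* 70 (2001).
* **[R]** H. L. Royden, Function theory on compact Riemann surfaces, *J. Analyse Math.* 18 (1967).
* **[SS1]** E. Schippers and W. Staubach, Transmission of harmonic functions through quasicircles on compact Riemann surfaces, arXiv:1810.02147.
* **[SS2]** E. Schippers and W. Staubach, Plemelj–Sokhotski isomorphism for quasicircles in Riemann surfaces and the Schiffer operators, *Math. Ann.* 378 (2020).
* **[SS3]** E. Schippers and W. Staubach, A scattering theory of harmonic one-forms on Riemann surfaces, arXiv preprint, 2021.
* **[SSS]** E. Schippers, M. Shirazi and W. Staubach, Schiffer comparison operators and approximations on Riemann surfaces bordered by quasicircles, arXiv preprint, November 2019.
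* **[Z]** W. P. Ziemer, *Weakly Differentiable Functions*, Springer, 1989.
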